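\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\g}{\mathfrak g}

\begin{document}
\title[Failure of cocycle rigidity]
{Cohomology equations on diffeomorphism groups over higher rank
actions and the failure of cocycle rigidity without bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cocycles with values in diffeomorphism groups over the
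standard actions of higher rank abelian groups and lattices. The known
theorems reducing such a cocycle to a constant assume that it is small
or bunched. We show that without such an assumption the cocycle need
not even reduce to a finite dimensional Lie group.

In particular, for $d\ge3$ there is a real analytic cocycle
$\eta:\SL(d,\Z)\times\T^d\to\Diff^\omega(\T^{2d})$ such that
\[
 \eta(\gamma,x)\circ\varphi_x=\varphi_{\gamma x}\circ\rho(\gamma)
\]
has no measurable solution $\varphi:\R^d\to\Homeo(\T^{2d})$, for any
action $\rho$ of any subgroup of finite index. Over any higher rank
abelian subgroup it has no continuous solution. We also give examples
over Weyl chamber flows and, over diagonalizable $\Z^k$ actions on
tori, volume preserving examples with any closed manifold of large
dimension as fiber.
\end{abstract}

\subjclass[2020]{37C85, 37A20, 37D20, 58D05}
\keywords{Cohomology equations, higher rank actions, diffeomorphism
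groups, cocycle rigidity}
\maketitle

\section{Introduction}

Let a group $\Gamma$ act smoothly on a closed manifold $M$, and let $N$
be another closed manifold. A smooth cocycle is a map
$\eta:\Gamma\times M\to\Diff(N)$ for which
$F_\gamma(x,z)=(\gamma x,\eta(\gamma,x)z)$ is a smooth action on
$M\times N$. It is cohomologous to a constant when the equation
\begin{equation}\label{eq:coh}
 \eta(\gamma,x)\circ\varphi_x=\varphi_{\gamma x}\circ\rho(\gamma)
\end{equation}
can be solved for an action $\rho$ of $\Gamma$ on $N$ and a family
$\varphi_x$ of transformations of $N$. A solution turns $F$ into a
product.

Over one Anosov diffeomorphism, every periodic orbit carries an
obstruction to \eqref{eq:coh}. In higher rank these obstructions tend
to vanish by themselves. Katok and Spatzier \cite{KS94} proved that
smooth real valued cocycles over the standard higher rank abelian Anosov
actions are cohomologous to constants, and \cite{KNT00} treats cocycles
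in Lie groups. For higher rank lattices there is Zimmer's measurable
superrigidity theorem for cocycles in algebraic groups \cite{Zim84}. For
$\SL(d,\Z)$ acting on $\T^d$, $d\ge5$, Popa and Vaes \cite{PV11} showed
that every measurable cocycle in a countable or compact group becomes
cohomologous to a constant when lifted to $\R^d$.

The case of $\Diff(N)$ amounts to classifying all smooth extensions of
the action. Cocycles close to the identity were studied in \cite{NT95}
for lattices and in \cite{KN07} for abelian groups. The most general
result we know is that of Damjanovi\'c and Xu \cite{DX20}. For a class of
Anosov $\Z^k$ actions they solve \eqref{eq:coh} on the universal cover
of $M$, with no smallness assumption, provided that $\eta$ is center
bunched. This requires the fiber dynamics to be dominated by the base
dynamics. Assumptions of the same kind were long present in the
non-commutative Liv\v sic theorem, and there they turned out to be
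unnecessary, for matrices \cite{Kal11} as well as for diffeomorphisms
\cite{AKL18}. This leaves the question of whether higher rank rigidity
holds for arbitrary smooth cocycles in $\Diff(N)$.

The question should be posed so as to allow for algebraic examples. If
$\nu:\Z^k\to\Z$ is a nonzero homomorphism, then
$(x,y)\mapsto(ax,ay+\nu(a)ax)$ extends an action on $\T^d$ by a Jordan
block and is not smoothly a product. Its cocycle, however, lies in the
affine group of $\T^d$. So the weakest reasonable form of rigidity would
say that every smooth cocycle reduces to some finite dimensional Lie
group.

Our purpose is to show that this is false. Theorem~\ref{main} gives one
real analytic cocycle over $\GL(d,\Z)$ which does not reduce to a Lie
group. For this cocycle \eqref{eq:coh} has no continuous solution on the
universal cover over any higher rank abelian subgroup, and no measurable
one over any finite index subgroup of $\SL(d,\Z)$, $d\ge3$.
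Theorem~\ref{weyl} treats Weyl chamber flows, and Theorem~\ref{volume}
gives volume preserving examples. Theorem~\ref{family} shows that
solvability on the universal cover can be destroyed by an arbitrarily
small analytic deformation. In Section~\ref{sec:periodic} a separate
elementary example shows that bunching is also needed in the theorem of
Backes and Kocsard \cite{BK16} on equal periodic data.

\subsection{Sketch of the proofs}

\subsubsection{The construction}
We begin with a product action whose fiber contains a copy of the base.
It has an invariant section that is constant, and others that move with
the base point. Along each of these sections we insert a ball in the
fiber. The bundle remains trivial, so the result is a cocycle. But each
fiber now records its base point, in the relative position of the balls.

Surgery at a fixed point of a lattice action is due to Katok and Lewis
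\cite{KL96}, and surgery along invariant submanifolds appears in
\cite{BF05,Fis08}. The analytic actions on balls that we insert are of
the type found by Uchida \cite{Uch79}; Fisher and Melnick \cite{FM24}
glue such pieces into tori. What we add is the use of several sections
with different derivatives, and the resulting obstructions to
\eqref{eq:coh}.

\subsubsection{The obstruction}
Differentiating \eqref{eq:coh} with respect to $x$ gives a linear
equation for a family of vector fields. (The same passage to a linear
equation is made in \cite{dlLW11}, in the fiber variable.) By mixing,
its solutions are constant outside the balls. A constant vector field
extends continuously to a ball only if it moves with that ball, a
singularity also exploited in \cite{BF05}. No constant field moves with
all the balls at once. For continuous and measurable solutions we apply
the same reasoning to finite displacements instead of derivatives.

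\section{Obstructions to solving the cohomology equation}

Here we isolate the properties of the examples that rule out solutions.
The examples are built in Section~\ref{sec:examples}.

\subsection{Notation on extensions}

An \emph{extension} of an action on $M$ is a smooth fiber bundle
$E\to M$, with closed connected fiber $N$, and a smooth action $F$ on $E$
covering the given one. Cocycles correspond to trivial bundles. A
\emph{connection} is a continuous distribution on $E$ complementary to
the fibers.

\begin{defn}
Suppose $ax_0=x_0$. We say that $F_a$ \emph{reduces to a Lie group} at
$x_0$ if, in some $C^1$ trivialization of $E$ near $x_0$,
\[
 F_a(x,z)=(ax,g(x)z)
\]
for $x$ near $x_0$, where $g$ is a $C^1$ map into a finite dimensional
Lie group with a $C^1$ action on $N$. The Lie group need not be
connected.
\end{defn}

For the rest of this section $M=\T^d$, $d\ge2$, and
$\Gamma\subset\GL(d,\Z)$. An element of $\Gamma$ is \emph{ergodic} if
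none of its eigenvalues is a root of unity. We say that $\Gamma$ has
\emph{higher rank} if it contains a copy of $\Z^2$ all of whose
nontrivial elements are ergodic. For abelian groups this is the usual
assumption in rigidity theory.

Let $\Gamma$ act linearly on $\R^d$, and for $x\in\R^d$ let $E_x$ be the
fiber over the class of $x$. A \emph{solution on $\R^d$} consists of a
homomorphism $\rho:\Gamma\to\Homeo(N)$ and homeomorphisms
$\varphi_x:N\to E_x$ with
\begin{equation}\label{eq:cover}
 F_\gamma\circ\varphi_x=\varphi_{\gamma x}\circ\rho(\gamma).
\end{equation}
The pullback of $E$ to $\R^d$ is trivial, so $\varphi$ may be regarded as
a map $\R^d\to\Homeo(N)$. The solution is continuous, or measurable, when
this map is. In the measurable case \eqref{eq:cover} is required almost
everywhere. Solutions on $\T^d$, or on a finite cover, lift to solutions
on $\R^d$.

We now fix the product action to be modified. Let
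$L_\gamma=\gamma\oplus(\gamma^{T})^{-1}$ act on
$\T^{2d}=\T^d\times\T^d$. Let $U$ be an open ball about $0$ in $\R^m$,
$m\ge0$, and set
\[
 Y=\T^{2d}\times U,\qquad n=2d+m.
\]
We extend $L_\gamma$ by the identity on $U$ and identify $\T^{2d}$ with
$\T^{2d}\times\{0\}$. Only Theorem~\ref{volume} needs $m>0$. Consider the
maps $\T^d\to\T^{2d}$
\begin{equation}\label{eq:sections}
 \sigma_0(x)=(0,0),\qquad
 \sigma_p(x)=(x,p)\quad(p\in\T^d,\ 2p=0,\ p\ne0).
\end{equation}
Their graphs are disjoint and are permuted by the action
$\gamma\times L_\gamma$. Let $Z\subset\T^d\times Y$ be the union of the
graphs, and $Z_x\subset Y$ its fiber over $x$.

\begin{defn}\label{def:mod}
An extension $E$ \emph{contains a modification} if there are an invariant
open set $W\subset E$ and a proper, continuous, equivariant, fiber
preserving map $\pi:W\to\T^d\times Y$ such that:
\begin{enumerate}
\item $\pi$ is a diffeomorphism from $O=W\setminus\pi^{-1}(Z)$ onto the
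complement of $Z$;
\item for each $\sigma$ in \eqref{eq:sections}, the direction
\[
 \Theta_\sigma(e)=[y-\sigma(x)]\in\RP^{n-1},\qquad (x,y)=\pi(e),
\]
defined for $e\in O$ with $\pi(e)$ near the graph of $\sigma$, extends
smoothly to a neighborhood of
$\overline O\cap\pi^{-1}(\operatorname{graph}\sigma)$.
\end{enumerate}
If $m=0$ and $W=E$, we say that $E$ \emph{is a modification}.
\end{defn}

Both properties pass to subgroups of $\Gamma$. We write
$\pi_x:W\cap E_x\to Y$ for the restriction of $\pi$, and
\[
 S_x=\pi_x^{-1}(\T^{2d}\setminus Z_x).
\]
Since $\pi$ is proper, $\overline{S_x}$ is a compact subset of $W$. The
next proposition is the sense in which a fiber records its base point.

\begin{proposition}\label{position}
Suppose that $E$ contains a modification. Let $h:E_x\to E_{x'}$ be a
homeomorphism with $h(\overline{S_x})\subset W$, and suppose that
$\pi_{x'}\circ h-\pi_x$ is constant on $S_x$. Then $x'=\pm x$ in $\T^d$.
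\end{proposition}

\begin{proof}
Call the constant $c$. By continuity $\pi_{x'}\circ h=\pi_x+c$ on
$\overline{S_x}$. Let $\zeta=\sigma(x)\in Z_x$. Approach $\zeta$ along two
different lines in $\T^{2d}$, lift to $S_x$, and take limit points. We
obtain two points of $\overline{S_x}$ over $\zeta$, which are distinct
because $\Theta_\sigma$ separates them. Their images under $h$ are
distinct points over $\zeta+c$, so $\zeta+c\in Z_{x'}$.

The sets $Z_x$ and $Z_{x'}$ have the same cardinality, hence
$Z_x+c=Z_{x'}$. Projecting to the first factor $\T^d$, we see that
$\{0,x'\}$ is a translate of $\{0,x\}$.
\end{proof}

We also need a standard property of mixing transformations.

\begin{proposition}\label{mixing}
Let $T$ be a mixing automorphism of a probability space. A finite
dimensional space of measurable functions that is invariant under
composition with $T$ consists of constants.
\end{proposition}

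\begin{proof}
Otherwise, after complexifying, an eigenvector modulo constants is a
nonconstant $f$ with $f\circ T=\lambda f+c$. If $\lambda=1$, Poincar\'e
recurrence gives $c=0$, contradicting ergodicity. If $\lambda\ne1$, we add
a constant to $f$ to make $c=0$. Recurrence then gives $|\lambda|=1$, so
$|f|$ is constant. Thus $f$ is a nonconstant bounded eigenfunction,
contradicting mixing.
\end{proof}

\subsection{Connections and Lie Group Valued Cocycles}

\begin{theorem}\label{differential}
Suppose that $E$ contains a modification and that $a\in\Gamma$ is
ergodic. Then $F_a$ preserves no connection and does not reduce to a Lie
group at $0$.
\end{theorem}

\begin{proof}
We first show that either structure would give a finite dimensional space
$\mathcal V$ of continuous sections of $TE|_{E_0}$, invariant under
$(F_a)_*$, which contains for each $v\in\R^d$ a section projecting to $v$.

For a connection, take the horizontal lifts of the vectors $v$. For a
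reduction, let $\mathfrak l$ be the space of vector fields on $N$ induced
by the Lie algebra, and let $\mathcal V$ consist of the fields $(v,X)$
with $v\in\R^d$ and $X\in\mathfrak l$. Differentiating
$F_a(x,z)=(ax,g(x)z)$ at $x=0$ gives
\[
 (F_a)_*(v,X)=\bigl(av,\ g(0)_*X+X_v\bigr),
\]
where $X_v\in\mathfrak l$ is induced by
$\frac{d}{dt}\big|_{t=0}\,g(tv)g(0)^{-1}$. So $\mathcal V$ is invariant.

For $\xi\in\mathcal V$ and $y\in\T^{2d}\setminus Z_0$ put
\[
 \hat\xi(y)=D\pi\,\xi(\pi_0^{-1}y)\in\R^d\times\R^n .
\]
If $\xi'=(F_a)_*\xi$, then $\hat\xi'\circ L_a=(a\oplus L_a)\hat\xi$. Hence
the components of all the $\hat\xi$ span a finite dimensional space
invariant under $L_a$. Since $L_a$ is mixing on $\T^{2d}$,
Proposition~\ref{mixing} shows that each $\hat\xi$ is a constant $(v,w)$.

Fix $\sigma$ and let $w'=w-D\sigma\,v$. This is the derivative of
$y-\sigma(x)$ along $(v,w)$. Suppose $w'\ne0$, and choose a unit vector
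$\theta\in\R^{2d}$ not parallel to $w'$. At the point
$\pi_0^{-1}(\sigma(0)+t\theta)$ the derivative of $\Theta_\sigma$ along
$\xi$ has norm
\begin{equation}\label{eq:blowup}
 t^{-1}\,\bigl|w'-\langle w',\theta\rangle\theta\bigr|,
\end{equation}
which is unbounded as $t\downarrow0$. But these points accumulate on a
compact set near which $\Theta_\sigma$ is smooth, and $\xi$ is bounded.
Therefore $w=D\sigma\,v$ for every $\sigma$.

Using $\sigma_0$ we get $w=0$, and then using $\sigma_p$ we get $v=0$. This
contradicts the choice of $\mathcal V$.
\end{proof}

\subsection{Continuous and Measurable Solutions}

\begin{theorem}\label{weak}
Suppose that $E$ contains a modification.
\begin{enumerate}
\item If $\Gamma$ has higher rank, there is no continuous solution on
$\R^d$.
\item If $E$ is a modification, $d\ge3$, and $\Gamma$ has finite index in
$\SL(d,\Z)$, there is no measurable solution on $\R^d$.
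\end{enumerate}
\end{theorem}

The second part uses the Howe--Moore theorem \cite{HM79} in this form: if
a connected noncompact simple Lie group with finite center acts
ergodically on a probability space, preserving the measure, then each
element that generates an unbounded subgroup is mixing.

\begin{proof}[Proof of (1)]
We may assume that $\Gamma\cong\Z^2$ and that its nontrivial elements are
ergodic. Given a continuous solution, replace $\varphi_x$ by
$\varphi_x\circ\varphi_0^{-1}$. Then $\varphi_x:E_0\to E_x$,
$\varphi_0=\Id$, and $F_\gamma\varphi_x=\varphi_{\gamma x}F_\gamma$.

Choose a ball $V$ about $0\in\R^d$, of radius less than $1/2$, so small
that for $x\in V$ we have $\varphi_x(\overline{S_0})\subset W$ and
$\pi_x\varphi_x$ is within $1/4$ of $\pi_0$ on $\overline{S_0}$. The
displacement
\[
 D_x=\pi_x\varphi_x-\pi_0
\]
is then a continuous map $V\times\overline{S_0}\to\R^n$ that vanishes for
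$x=0$. Through $\pi_0$ we regard $D_x$ as an element of
$L^2(\T^{2d},\R^n)$ depending continuously on $x$. If $x$ and $\gamma x$
lie in $V$, then
\begin{equation}\label{eq:displacement}
 D_{\gamma x}\circ L_\gamma=L_\gamma D_x .
\end{equation}
Indeed, equivariance gives this modulo $\Z^{2d}$, and the integer
vanishes by continuity along the segment from $0$ to $x$.

A common complex eigenvector of $\Gamma$ gives a line or plane in $\R^d$
on which $\Gamma$ acts through a character $\lambda:\Gamma\to\C^*$. This
character is injective, by ergodicity. Since $\Gamma\cong\Z^2$, infinitely
many $\gamma$ satisfy $\bigl|\log|\lambda(\gamma)|\bigr|\le1$, so
$\lambda(\Gamma)$ is not discrete. Hence there are $x\in V\setminus\{0\}$
and distinct $\gamma_j\in\Gamma$ with $\gamma_jx\to x$.

Let $\mathcal F\subset L^2(\T^{2d})$ be spanned by the constants and the
components of $D_x$. Let $f$ be a component of $D_x$ minus its mean. By
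\eqref{eq:displacement} and $D_{\gamma_jx}\to D_x$, the distance from
$f\circ L_{\gamma_j}$ to $\mathcal F$ tends to zero. On the other hand,
$\Gamma$ acts freely on the nontrivial characters of $\T^{2d}$, so
$f\circ L_{\gamma_j}\to0$ weakly. Its orthogonal projection to the finite
dimensional space $\mathcal F$ therefore tends to zero as well. Thus
$\|f\|=\|f\circ L_{\gamma_j}\|\to0$.

So $D_x$ is constant. Proposition~\ref{position} gives $x=0$ in $\T^d$, a
contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Let $G=\SL(d,\R)$ and
\[
 \Omega=\Gamma\backslash(G\times\T^{2d}\times\T^{2d}),
\]
where $\Gamma$ acts diagonally on the left. The group $G$ acts on $\Omega$
by right translation in the first factor and preserves a probability
measure. This action is ergodic, because $\Gamma$ is ergodic on
$\T^{2d}\times\T^{2d}$. Since $d\ge3$, there is a nontrivial unipotent
$s\in G$ fixing the basis vectors $e_1,e_2$. By the Howe--Moore theorem
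$s$ is mixing on $\Omega$. The map $g\mapsto(ge_1,ge_2)$ takes the Haar
measure class to the Lebesgue measure class. In particular $\Gamma$ is
ergodic on $\R^d\times\R^d$.

Given a measurable solution, define continuous maps
\[
 \delta_{x,x'}=\pi_{x'}\circ\varphi_{x'}\circ\varphi_x^{-1}-\pi_x
 :E_x\longrightarrow\T^{2d}.
\]
For almost every $(x,x')$ they satisfy
$\delta_{\gamma x,\gamma x'}\circ F_\gamma=L_\gamma\circ\delta_{x,x'}$. By
Lusin's theorem $\varphi$ is continuous on a compact set of positive
measure. So $\delta_{x,x'}$ is uniformly small, hence null homotopic, for
a set of pairs of positive measure. By ergodicity it is null homotopic
for almost every pair.

Lift it to $\tilde\delta_{x,x'}:E_x\to\R^{2d}$ and, for $y,y'\notin Z_x$,
put
\[
 \Delta(x,x',y,y')=\tilde\delta_{x,x'}(\pi_x^{-1}y)
                  -\tilde\delta_{x,x'}(\pi_x^{-1}y').
\]
Since $E_x$ is connected, this does not depend on the lift. Hence
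$\Delta$ is measurable and
$\Delta(\gamma x,\gamma x',L_\gamma y,L_\gamma y')
=L_\gamma\Delta(x,x',y,y')$. Writing $L_g=g\oplus(g^T)^{-1}$ for $g\in G$,
we see that
\[
 \Phi(g,y,y')=L_g^{-1}\Delta(ge_1,ge_2,y,y')
\]
descends to $\Omega$ and satisfies $\Phi(\omega s)=L_s^{-1}\Phi(\omega)$.
By Proposition~\ref{mixing}, $\Phi$ is constant almost everywhere.
Exchanging $y$ and $y'$ changes its sign, so it vanishes.

Thus $\delta_{x,x'}$ is constant on $S_x$ for almost every $(x,x')$.
Proposition~\ref{position} gives $x'=\pm x$ in $\T^d$ for almost every
pair, which is absurd.
\end{proof}

\section{Cocycles with values in diffeomorphism groups}
\label{sec:examples}

\subsection{Inserting a Ball}

Let $n\ge2$, and let $B_\varepsilon\subset\R^n$ denote the open ball of
radius $\varepsilon$. Put
\[
 \Psi(w)=w\exp\frac1{1-|w|^2}\quad(|w|\ne1),\qquad
 \kappa(w)=\begin{cases}\Psi(w),&|w|>1,\\ 0,&|w|\le1.\end{cases}
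\]
The map $\kappa$ is $C^\infty$, and its derivative vanishes on the closed
unit ball.

\begin{proposition}\label{ball}
The map $\kappa$ is an analytic diffeomorphism from $\{|w|>1\}$ onto
$\R^n\setminus\{0\}$. There is a real analytic action $g\mapsto\hat g$ of
$\GL(n,\R)$ on $\R^n$ with $\kappa\circ\hat g=g\circ\kappa$.
\end{proposition}

\begin{proof}
For $\psi(r)=r\exp(1/(1-r^2))$ we have
\begin{equation}\label{eq:radial}
 \frac{\psi(r)}{\psi'(r)}=\frac{r(1-r^2)^2}{1+r^4}.
\end{equation}
Thus $\psi$ increases from $0$ to $\infty$ on each of $(0,1)$ and
$(1,\infty)$. So $\Psi$ is an analytic diffeomorphism from $\{|w|<1\}$
onto $\R^n$, and from $\{|w|>1\}$ onto $\R^n\setminus\{0\}$. Define
$\hat g=\Psi^{-1}g\Psi$ on each of these regions, and
$\hat g\theta=g\theta/|g\theta|$ on the unit sphere. This is an action,
it is analytic off the sphere, and $\kappa\hat g=g\kappa$.

The right side of \eqref{eq:radial} is an analytic vector field on
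$(0,\infty)$, complete because it is bounded by $r$. Its flow $T_s$ fixes
$1$ and satisfies $\psi(T_sr)=e^s\psi(r)$ for $r\ne1$. Hence, for all
$r>0$ and all unit vectors $\theta$,
\[
 \hat g(r\theta)=T_{\log|g\theta|}(r)\,\frac{g\theta}{|g\theta|}.
\]
This is analytic in $(g,r,\theta)$ across the sphere.
\end{proof}

Suppose that a Lie group $H$, possibly discrete, acts analytically on
closed manifolds $M$ and $Y$, with $\dim Y=n$. Suppose that the product
action permutes the graphs of finitely many maps $\sigma:M\to Y$, with
union $Z$. Suppose finally that there are fiber preserving analytic
charts $\iota_\sigma:M\times B_\varepsilon\to M\times Y$, with disjoint
images and $\iota_\sigma(x,0)=(x,\sigma(x))$, such that
\begin{equation}\label{eq:linear}
 \gamma\,\iota_\sigma(x,w)
 =\iota_{\gamma\sigma}\bigl(\gamma x,L(\gamma,\sigma)w\bigr),
 \qquad L(\gamma,\sigma)\in\GL(n,\R),
\end{equation}
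for $w$ small, locally uniformly in $\gamma\in H$.

For each $\sigma$, attach a copy of $M\times\kappa^{-1}(B_\varepsilon)$ to
$(M\times Y)\setminus Z$ by identifying $(x,w)$, $|w|>1$, with
$\iota_\sigma(x,\kappa(w))$. Call the resulting analytic manifold $E$. Let
$\pi:E\to M\times Y$ be the identity on $(M\times Y)\setminus Z$, and
$\iota_\sigma(x,\kappa(w))$ on the attached pieces.

\begin{proposition}\label{insert}
There is an analytic action of $H$ on $E$ for which $\pi$ is equivariant.
The bundle $E\to M$ is analytically isomorphic to $M\times Y$, so this
action is given by an analytic cocycle
$H\times M\to\Diff^\omega(Y)$.
\end{proposition}

\begin{proof}
Keep the old action off $Z$. On the inserted closed unit balls use
$(x,w)\mapsto(\gamma x,\widehat{L(\gamma,\sigma)}w)$, from the piece
indexed by $\sigma$ to the piece indexed by $\gamma\sigma$. By
\eqref{eq:linear} and Proposition~\ref{ball}, the same formula holds in a
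neighborhood of the closed balls. So the action is analytic.

Choose a radial $C^\infty$ diffeomorphism from the ball
$\kappa^{-1}(B_\varepsilon)$ onto $B_\varepsilon$ that agrees with
$\kappa$ outside a compact set. Using it in place of $\kappa$ in the
definition of $\pi$, we get a fiber preserving $C^\infty$ diffeomorphism
$E\to M\times Y$. Analytic maps between closed analytic manifolds are
$C^1$ dense in the smooth maps \cite[Chapter 2, \S5]{Hir76}, and
diffeomorphisms form a $C^1$ open set. So we may replace the component
$E\to Y$ by an analytic map.
\end{proof}

\subsection{Real Analytic Cocycles}

\begin{theorem}\label{main}
For every $d\ge2$ there is a real analytic cocycle
\[
 \eta:\GL(d,\Z)\times\T^d\to\Diff^\omega(\T^{2d})
\]
with the following properties.
\begin{enumerate}
\item For each ergodic $a$, the map $F_a$ preserves no connection and
does not reduce to a Lie group at $0$.
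\item Over each higher rank subgroup, \eqref{eq:coh} has no continuous
solution on $\R^d$.
\item If $d\ge3$, then over each finite index subgroup of $\SL(d,\Z)$,
\eqref{eq:coh} has no measurable solution on $\R^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{insert} to $Y=\T^{2d}$ with the action $L_\gamma$,
the maps \eqref{eq:sections}, and
$\iota_\sigma(x,w)=(x,\sigma(x)+w)$, $\varepsilon<1/4$. In an attached
piece $\Theta_\sigma(x,w)=[w]$, which is smooth near $|w|=1$. So $E$ is a
modification, and Theorems~\ref{differential} and~\ref{weak} apply.
\end{proof}

\begin{remark}
There is no conflict with \cite{DX20}. Outside the balls the fiber maps
are conjugate to $L_a$, which has every eigenvalue of $a$, so the base
does not dominate the fiber.
\end{remark}

Over a Weyl chamber flow the product has no constant invariant section.
Two translates of the diagonal serve equally well.

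\begin{theorem}\label{weyl}
Let $G$ be a connected split simple Lie group with finite center and rank
at least two. Let $\Lambda\subset G$ be a cocompact lattice, and let $A$
be the identity component of a split Cartan subgroup, acting on
$M=G/\Lambda$. There is a real analytic cocycle
$A\times M\to\Diff^\omega(M)$ such that, whenever $b\in A\setminus\{e\}$
fixes a point $x_0$, the map $F_b$ preserves no connection and does not
reduce to a Lie group at $x_0$.
\end{theorem}

Such pairs $(b,x_0)$ exist because $A$ has compact orbits \cite{PR72}. In
particular the extension is not $C^1$ isomorphic to a product, nor to a
flat bundle $G\times_\Lambda N$ built from commuting actions of $\Lambda$
and $A$ on $N$.

\begin{proof}
Take $c\in A\setminus\{e\}$ so close to $e$ that it has no fixed point in
$M$. Apply Proposition~\ref{insert} with $Y=M$, the maps $\sigma(x)=x$ and
$\sigma(x)=cx$, and $\iota_\sigma(x,w)=(x,\exp(w)\sigma(x))$ for $w$ in
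the Lie algebra $\g$. Since $A$ is abelian, \eqref{eq:linear} holds with
$L(a,\sigma)=\Ad(a)$.

A connection or a reduction would give a space $\mathcal V$ along
$E_{x_0}$ as in the proof of Theorem~\ref{differential}. Trivialize $TM$
by the right invariant vector fields. In this frame the derivative of $b$
is the constant $\Ad(b)$, and $b$ is mixing on $M$ by the Howe--Moore
theorem. By Proposition~\ref{mixing}, for each $\xi\in\mathcal V$ the
field $D\pi\,\xi$ is a constant $(v,w)\in\g\times\g$ off $Z$.

The derivative along $(v,w)$ of the fiber coordinate of the chart
$\iota_\sigma$ is continuous. It equals $w-v$ on the first graph and
$w-\Ad(c)v$ on the second. If either were nonzero, the direction of this
coordinate would have unbounded derivative along $\xi$, as in
\eqref{eq:blowup}. So $\Ad(c)v=v$ for every $v\in\g$, which is false.
\end{proof}

For abelian groups we can lower the dimension of the fiber, and make the
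obstruction appear as a parameter varies.

\begin{theorem}\label{family}
Let $\Gamma\cong\Z^k$, $k\ge1$, be a subgroup of $\GL(d,\Z)$. There is a
real analytic family of analytic cocycles
$\eta_t:\Gamma\times\T^d\to\Diff^\omega(\T^{d+1})$, $t\in\R$, such that
\eqref{eq:coh} has a $C^\infty$ solution on $\R^d$ for $t=0$, while for
$t\ne0$ the extension preserves no connection.
\end{theorem}

\begin{proof}
Let $(a,s)\in\Gamma\times\R$ act on $M=\T^d$ by $a$, and on
$Y=\T^d\times\RP^1$ by $(y,p)\mapsto(ay,e^sp)$. Apply
Proposition~\ref{insert} to $\sigma_0(x)=(0,0)$ and
$\sigma_\infty(x)=(x,\infty)$, with fiber coordinates $(y,p)$ and
$(y-x,1/p)$. Fix a nonzero homomorphism $\nu:\Gamma\to\R$, and obtain
$\eta_t$ by restricting to the elements $(a,t\nu(a))$.

Let $\beta:\RP^1\to\R$ be smooth, equal to $0$ for $|p|<\varepsilon$ and
to $1$ for $|p|>1/\varepsilon$. The $\R^d$ action
\[
 \tau_v(x,y,p)=(x+v,\ y+\beta(p)v,\ p)
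\]
reads $(x,w)\mapsto(x+v,w)$ in both charts, so it lifts smoothly to $E$.
For $t=0$ we have $F_a\tau_v=\tau_{av}F_a$. Thus
$\varphi_x=\tau_x|_{E_0}$ and $\rho(a)=F_a|_{E_0}$ solve \eqref{eq:cover}.

Now let $t\nu(a)\ne0$, and suppose that $F_a$ preserves a connection. For
$e\in E_0$ and $v\in\R^d$, let $B(e)v$ be the $y$ component of the image
under $D\pi$ of the horizontal lift of $v$ at $e$. Then $B$ is continuous
and $B(F_ae)=aB(e)a^{-1}$. Since $D\kappa$ vanishes on the closed unit
ball, $B=0$ on the ball over $\sigma_0$ and $B=\Id$ on the ball over
$\sigma_\infty$. The orbit of the point $(y,p)=(0,1)$ of $E_0$ accumulates
on both balls, and the trace of $B$ is constant along it. This gives
$0=d$.
\end{proof}

\subsection{Volume Preserving Cocycles}

By a volume we mean a smooth positive density. To preserve one we use the
coordinates of Katok and Lewis \cite{KL96}. Write $w=s^{1/n}\theta$ with
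$|\theta|=1$. Lebesgue measure becomes $\frac1n\,d\theta\,ds$, and a linear
map $g$ becomes
\begin{equation}\label{eq:KL}
 (\theta,s)\longmapsto\bigl(g\theta/|g\theta|,\ |g\theta|^ns\bigr).
\end{equation}
Both expressions extend analytically to $s\le0$. We need something to
place on the side $s<0$.

\begin{proposition}\label{sphere}
Let $\Gamma\cong\Z^k$ be a subgroup of $\GL(d,\Z)$ that is diagonalizable
over $\C$, and let $n=2d+m$. There is a smooth action $\tau$ of $\Gamma$
on $S^n=\R^n\cup\{\infty\}$ such that each $\tau(a)$ equals $L_a$ near
$0$. It preserves a volume that equals Lebesgue measure near $0$.
\end{proposition}

\begin{proof}
Write $\R^d=\bigoplus V_j$, with $V_j=\R$ or $\C$, so that $a$ acts on
$V_j$ by the scalar $e^{\chi_j(a)}u_j(a)$, where $\chi_j(a)\in\R$ and
$|u_j(a)|=1$. Then $\R^n$ has linear coordinates
$(q_j,p_j)\in V_j\times V_j$ and $z\in\R^m$ in which $L_a=R_aD_a$. Here
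$R_a$ multiplies $(q_j,p_j)$ by $u_j(a)$, the map $D_a$ sends it to
$(e^{\chi_j(a)}q_j,e^{-\chi_j(a)}p_j)$, and both fix $z$. We use the
Euclidean structure of these coordinates.

Choose a smooth function $f$ with $f(t)=0$ for $t\le1$ and $f(t)=t$ for
$t\ge2$. The function
\[
 h_j=\langle q_j,p_j\rangle+f(|q_j|^2+|p_j|^2)
\]
is proper on $V_j\times V_j$. Its Hamiltonian vector field $X_j$ equals
$(q_j,-p_j)$ near $0$. Let $\omega=\omega_0(\sum h_j^2+|z|^2)$, where
$\omega_0$ is smooth, compactly supported and equal to $1$ near $0$. Then
$\omega$ is a compactly supported first integral of every $X_j$. So the
fields $\omega X_j$ commute and are divergence free. They are invariant
under $R_a$, which is symplectic on each $V_j\times V_j$ and preserves
each $h_j$. Hence
\[
 \tau(a)=R_a\circ\exp\Bigl(\sum_j\chi_j(a)\,\omega X_j\Bigr)
\]
is an action on $\R^n$ that preserves Lebesgue measure, and $\tau(a)=L_a$
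near $0$.

Outside a fixed ball $\tau(a)$ is the orthogonal map $R_a$. So $\tau$
extends smoothly to $S^n$. It preserves any rotationally symmetric volume
on $S^n$ that is Lebesgue measure on this ball.
\end{proof}

\begin{theorem}\label{volume}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Gamma\cong\Z^k$ be a subgroup of $\GL(d,\Z)$ that is
diagonalizable over $\C$. Let $N$ be $\T^{2d}$, or any closed connected
manifold of dimension at least $4d+2k+1$, and let $\mu$ be a volume on
$N$. There is a $C^\infty$ cocycle $\Gamma\times\T^d\to\Diff(N,\mu)$ with
properties (1) and (2) of Theorem~\ref{main}.
\item[(b)] The action of $\GL(d,\Z)$ on $\T^d$ has a real analytic, volume
preserving, ergodic extension with properties (1), (2) and (3) of
Theorem~\ref{main}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $n=\dim N$. We first find a volume preserving action of $\Gamma$
on $N$ with an invariant open set $Y=\T^{2d}\times U$ on which the action
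is $L_a$ and the volume is Lebesgue measure. For $N=\T^{2d}$ this is
immediate. Otherwise consider the suspension
\[
 Q=(\T^{2d}\times\R^k)/\bigl((y,t+a)\sim(L_ay,t)\bigr),
\]
on which $\R^k$ acts by translating $t$, preserving $dy\,dt$.

The manifold $Q$ is parallelizable. Indeed, in the notation of the last
proof, $D_a$ extends to a homomorphism $D_t$ on $\R^k$. So does $R_a$,
since it is multiplication by a unit scalar on each $V_j\times V_j$,
viewed as $\C$ or $\C^2$. The matrices $P(t)=R_tD_t$ satisfy
$P(t+a)=P(t)L_a$, because $R_a$ commutes with $D_t$ for $a\in\Gamma$.
Hence the columns of $P(t)^{-1}$, together with the fields
$\partial/\partial t_i$, descend to a frame on $Q$.

Since $n\ge2\dim Q+1$, the manifold $Q$ embeds in a coordinate ball of
$N$. Its normal bundle is stably trivial and has rank greater than
$\dim Q$, so it is trivial. On a tubular neighborhood $Q\times B_1$ let
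$a$ act by $(y,t,z)\mapsto(y,t+b(z)a,z)$, where $b$ is smooth, compactly
supported in $B_1$ and equal to $1$ near $0$. Extend by the identity. This
action preserves any volume on $N$ that equals $dy\,dt\,dz$ over the
support of $b$. The region where $(t,z)$ is small is the required set $Y$.

Now remove $Z$ from $\T^d\times N$. For each $\sigma$ attach a collar
$\T^d\times S^{n-1}\times(-\varepsilon^n,\varepsilon^n)$ and a copy of
$\T^d\times(S^n\setminus\{0\})$. The point $(x,\theta,s)$ of the collar is
identified with $(x,\sigma(x)+s^{1/n}\theta)\in\T^d\times N$ if $s>0$, and
with $(x,|s|^{1/n}\theta)\in\T^d\times S^n$ if $s<0$. Let $\Gamma$ act on
the spheres as in Proposition~\ref{sphere}. Near $s=0$ the actions on both
sides are given by \eqref{eq:KL} with $g=L_a$. After a constant rescaling
the volumes on both sides are $\frac1n\,d\theta\,ds$. We obtain a smooth
extension $E$ with invariant fiber volumes $\mu_x$, smooth in $x$ and of
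constant total mass.

Collapsing each set $\{s=0\}\cup(S^n\setminus\{0\})$ to $\sigma(x)$ defines
$\pi$. We take $W=\pi^{-1}(\T^d\times Y)$. Since $\Theta_\sigma=[\theta]$
on the collar, $E$ contains a modification.

Each collapsed set is a closed ball with center $\infty$ and angular
coordinate $\theta$. A radial reparametrization, as in
Proposition~\ref{insert}, therefore trivializes $E$. Finally, Moser's
theorem \cite{Mos65} gives diffeomorphisms of $N$ taking $\mu_x$ to a
fixed multiple of $\mu$. They depend smoothly on $x$ if the divergence
equation in Moser's proof is solved with the Green operator of a fixed
metric. In this trivialization the cocycle preserves $\mu$, and
Theorems~\ref{differential} and~\ref{weak} apply.

(b) Take $Y=\T^{2d}$. Replace the $\varepsilon$ neighborhood of each graph
by
\[
 \T^d\times\bigl(S^{n-1}\times(-\varepsilon^n,\varepsilon^n)\bigr)
 \big/\bigl((\theta,s)\sim(-\theta,-s)\bigr),
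\]
attached along $s>0$ as above. This is the Katok--Lewis blow-up in each
fiber. By \eqref{eq:KL} the action and the volume extend analytically. The
action is measurably isomorphic to $\gamma\times L_\gamma$ on $\T^{3d}$,
hence ergodic. Again $\Theta_\sigma=[\theta]$, so the extension is a
modification, and Theorems~\ref{differential} and~\ref{weak} apply.
\end{proof}

\begin{remark}
In (b) the bundle is not claimed to be trivial. We do not know whether
there is a volume preserving example over $\SL(d,\Z)$ on a trivial bundle,
nor the least fiber dimension in which rigidity fails.
\end{remark}

\section{Cocycles with equal periodic data}\label{sec:periodic}

Backes and Kocsard \cite{BK16} proved that two sufficiently dominated
H\"older cocycles in $\Diff^r(N)$ over a transitive hyperbolic system are
cohomologous if their return maps over all periodic points agree.
Sadovskaya \cite{Sad26} has recently weakened the hypothesis on the
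periodic data, still assuming bunching. When one cocycle is the identity,
no domination is needed \cite{AKL18}. We show that it is needed already
when one cocycle is constant and the other is affine.

\begin{theorem}
Let $\Gamma\subset\SL(d,\Z)$ be an abelian group of matrices congruent to
$\Id$ modulo $2$, containing a hyperbolic element. Define affine maps of
$\T^d$ by
\[
 \rho(a)y=a^3y,\qquad \eta(a,x)y=a^3y+C_ax,\qquad
 C_a=\tfrac12(a-a^3).
\]
Then $\eta$ is a cocycle, and $\eta(a,x)=\rho(a)$ whenever $ax=x$.
Nevertheless \eqref{eq:coh} has no continuous solution
$\varphi:\T^d\to\Homeo(\T^d)$ for this $\rho$.
\end{theorem}

For instance, $\Gamma$ may be generated by
$\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, or it may have
higher rank.

\begin{proof}
The cocycle identity is $C_{ab}=a^3C_b+C_ab$, which holds because
$(ab)^3=a^3b^3$. We have
\[
 C_a=-a\cdot\tfrac12(a+\Id)\cdot(a-\Id),
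\]
a product of integer matrices. So $C_a$ is an endomorphism of $\T^d$, and
it vanishes at every fixed point of $a$.

Suppose that $\varphi$ is a continuous solution, and let $a$ be
hyperbolic. The map $u(x)=\varphi_x(0)$ satisfies $u(ax)=a^3u(x)+C_ax$.
The integer matrix $K$ induced by $u$ on the fundamental group therefore
satisfies $Ka=a^3K+C_a$, that is,
\[
 (2K-\Id)\,a=a^3\,(2K-\Id).
\]
The determinant of $2K-\Id$ is odd, so $a$ is similar to $a^3$. This is
impossible, since the spectral radius of $a$ exceeds one.
\end{proof}

\begin{remark}
This obstruction disappears on the cover $\R^d/2\Z^d$, where translation
by $x/2$ is a solution. The obstruction of Theorem~\ref{main} persists on
every cover.
\end{remark}

\end{document}
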